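# Critical behaviour of XY models and Coulomb gases with quenched disorder: traveling waves trapped by dipoles

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the low temperature critical behaviour of the renormalization group (RG) equations of Carpentier and Le Doussal for the two dimensional XY model with random phases. We do not make the single fugacity approximation, which reduces them to the Kolmogorov (KPP) equation and gives $\ln\xi\propto1/t$ at distance $t$ from the transition. The term dropped in that approximation acts as an absorbing wall at the mirror image of the KPP front, and it changes the universality class. Below the freezing temperature, including $T=0$, we prove that $\ln\ln\xi\sim\pi/\sqrt{8\kappa t}$, where $\kappa$ is a slope defined in the XY phase. The critical dipole density decays as $\exp[-(12\pi^2\ln r)^{1/3}]$ to leading order in the exponent. Above freezing we find a new segment of the critical line, $1/4<T/J_R<3/10$, on which $\ln\xi=t^{-\nu+o(1)}$ with a continuously varying exponent $\nu=(2J_R-6T)/(4T-J_R)$.

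## 1. Introduction

### 1.1 Overview

Vortices in a disordered XY model sit at the rare places where their core energy is low. A renormalization of the corresponding Coulomb gas must therefore follow a whole distribution of local fugacities. Carpentier and Le Doussal [1] derived such a flow for the joint law of the fugacities $z_\pm$ of the two signs of charge, coupled to the stiffness $J$ and the disorder strength $\sigma$.

To analyse it, they dropped the denominator of the rule by which two neighbouring regions are fused. They noted that only a study of the full equation could confirm this step. We carry out that study here. The phase boundary survives, but the critical behaviour does not.

### 1.2 Random phase XY model

The model was introduced in [2], where a reentrant transition was found. Later work [3,4] replaced the reentrance by a disorder driven transition at $\sigma_R=1/8$, where the subscript $R$ denotes renormalized values. This transition takes over below the freezing temperature $T_g=J_R\sqrt{\sigma_R/2}$.

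Two forms have been proposed for the correlation length at that transition: $\ln\xi\propto t^{-1/2}$ [4] and $\ln\xi\propto t^{-1}$ [1]. They are reviewed in [5], and the KPP treatment has since been applied to superinsulators [6]. Above $T_g$ the transition has been taken to be of Kosterlitz–Thouless (KT) type.

### 1.3 Description of the method

Suppose that the typical core energy at some scale is $E$. A site whose core energy for a $+$ charge is below $-E$ does not stay empty. It forms a dipole with a typical $-$ charge nearby, and is lost to larger scales. The front at energy $E$ thus creates a wall at energy $-E$.

We turn this observation into closed differential inequalities for a function of one variable, and solve them by the maximum principle. The effect of a cutoff on a KPP front is known from Brunet and Derrida [7]. Here the cutoff comes from the RG itself and moves with the front.

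### 1.4 Disorder induced transitions

Let $\rho_l$ be the dipole density per cell at scale $r=e^l$.

| Part of the critical line | Critical $\rho_l$ | Correlation length |
|---|---|---|
| $0\le T/J_R<1/4$, result of [1] | $l^{-3}$, up to logarithms | $\ln\xi\propto 1/t$ |
| $0\le T/J_R<1/4$, this work | $e^{-(1+o(1))(12\pi^2l)^{1/3}}$ | $\ln\ln\xi\sim\pi/\sqrt{8\kappa t}$ |
| $1/4<T/J_R<3/10$, this work | $l^{-\nu-1+o(1)}$ | $\ln\xi=t^{-\nu+o(1)}$ |

Our results are theorems about the RG equations of [1]. The passage from the lattice model to these equations is taken from [1] and is not made rigorous here.

Section 2 recalls the equations and states the result. Section 3 reduces them to one variable. Sections 4 and 5 treat the two temperature ranges, and Section 6 discusses earlier work. The longer estimates are in the appendices.

## 2. RG equations

### 2.1 Fusion, diffusion and screening

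Write $z_\pm=e^{u_\pm/T}$, so that $-u_\pm$ are the core energies. Their law $P_l$ is symmetric under $+\leftrightarrow-$. Between fusions,

$$du_\pm=-J\,dl\pm\sqrt{2D}\,dB_l,\qquad D=\sigma J^2, \tag{1}$$

where $B$ is a Brownian motion. (Our $D$ is twice that of [1].) At rate 2 a region $z'$ is fused with an independent copy $z''$:

$$\hat z_\pm=\frac{z'_\pm+z''_\pm}{1+a+b},\qquad a=z'_+z''_-,\quad b=z'_-z''_+. \tag{2}$$

The screening equations, with $c_0>0$ a constant, are

$$T\partial_lJ^{-1}=c_0\Big\langle\frac{a+b+4ab}{(1+a+b)^2}\Big\rangle,\qquad 
\partial_l\sigma=c_0\Big\langle\frac{(a-b)^2}{(1+a+b)^2}\Big\rangle. \tag{3}$$

Their sum is $c_0\rho$, where $\rho=\langle(a+b)/(1+a+b)\rangle$.

At $T=0$ the sums in (2) become maxima. With $p$ the density of $u_+$, (3) becomes

$$\partial_lJ^{-1}=2c_0\langle p(-u_+)\rangle,\qquad \partial_l\sigma=c_0\rho,\qquad \rho=2\,{\rm Prob}(u'_++u''_->0).$$

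Initially $u_\pm=-E_c\pm v$, where $v$ is a centred Gaussian of fixed variance $v_0>0$. The bare couplings are $J_0$ and $\sigma_0$.

### 2.2 Statement of the result

Set $g=(J^{-1},\sigma)$ and

$$\omega(s)=2-Js+Ds^2,\qquad \epsilon=\min_{0\le s\le1/T}\omega(s).$$

Thus $\epsilon=2-1/(4\sigma)$ for $T<2\sigma J$, and $\epsilon=\omega(1/T)$ otherwise. The curve $\epsilon=0$ is the phase boundary of [1].

We fix $T$ and $J_0$, and let $g^\circ$ be the point of this curve with $J=J_0$. The bare disorder $\sigma_0$ varies in a small interval around its value at $g^\circ$. We define $\ln\xi$ as the first $l$ at which $\rho_l$ reaches a threshold $\rho_*$.

**Theorem.** *Assume either* (I) $0\le T<J_0/4$, *or* (II) $J_0/4<T<3J_0/10$. *Fix $\rho_*$ small enough, and then $E_c$ large enough. There is a value $\sigma_c$ such that for $\sigma_0\le\sigma_c$ one has $\xi=\infty$, $\rho_l\to0$ and $(J,\sigma)\to(J_R,\sigma_R)$. At $\sigma_0=\sigma_c$ the limit satisfies $\epsilon=0$.*

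*In the formulae below, $\rho_l$ is taken at $\sigma_c$ with $l\to\infty$, and $t=\sigma_0-\sigma_c\to0^+$.*

*In case* (I), *the left derivative $\kappa=d\sigma_R/d\sigma_0$ at $\sigma_c$ exists and is positive, and*

$$\ln\rho_l\sim-(12\pi^2l)^{1/3},\qquad \ln\ln\xi\sim\frac{\pi}{\sqrt{8\kappa t}}. \tag{4}$$

*In case* (II), *with $J_R$ taken at $\sigma_c$,*

$$\rho_l=l^{-\nu-1+o(1)},\qquad \ln\xi=t^{-\nu+o(1)},\qquad \nu=\frac{2J_R-6T}{4T-J_R}>1. \tag{5}$$

Here $\sim$ means that the ratio tends to 1, and $\asymp$ that it is bounded above and below. Dots denote $\partial_l$. We work in a small fixed convex neighbourhood $\mathcal C$ of $g^\circ$, and check that the flow stays in it. Constants $c,C>0$ do not depend on $E_c$ unless stated.

## 3. Analysis of the RG equations

### 3.1 A closed equation with a reflected term

Introduce the occupation number $\varphi=1/(1+e^{(x-u_+)/T})$, and set

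$$G(x)=\langle\varphi\rangle,\qquad H(x)=\langle\varphi^2\rangle=G+TG',\qquad \check G(x)=G(-x).$$

At $T=0$ we have $G=H={\rm Prob}(u_+>x)$. The function $G$ decreases from 1 to 0.

**Proposition 1.** *At every temperature,*

$$\partial_lG=DG''+JG'+2G-N,\qquad \max(2G^2,\,4H\check G)\le N\le4G(G+\check G), \tag{6}$$

$$\partial_lH\ge DH''+JH'+2H-8H(G+\check G). \tag{7}$$

*At $T=0$ the equation closes exactly:*

$$\partial_lG=DG''+JG'+2G(x)\,[\,1-G(x)-2G(-x)\,]. \tag{8}$$

The proof is in Appendix A. Without its last term, (8) is the KPP equation of [1]. If the front sits at $x=-X$, that term is a loss rate of order one for $x>X$. This is the wall.

### 3.2 The critical manifold

We must relate the distance $t$ to the running value of $\epsilon$. Say that a function $\bar\rho(l)\le1/2$ *bounds* a trajectory if:

- for $T>0$, $\rho_l\le\bar\rho(l)$;
- for $T=0$, $G,|G'|,|G''|\le\bar\rho(l)$ on $x\ge0$.

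In both cases $\rho+|\dot g|\le C\bar\rho$. Put $k=(1+l+|\ln\bar\rho|)\bar\rho$.

**Lemma 2** (Appendix B). *Two trajectories in $\mathcal C$ with the same $P_0$, both bounded by $\bar\rho$, satisfy*

$$|\dot g_l-\dot{\tilde g}_l|\le Ck(l)\sup_{l'\le l}|g_{l'}-\tilde g_{l'}|.$$

*For fixed $l$, $g_l$ is differentiable in $\sigma_0$.*

Let $C_1=2\sup_{\mathcal C}|\nabla\epsilon|$. In Sections 4 and 5 we prove the following envelope property, without using the rest of this subsection.

**(E)** *There is a function $\bar\rho$, with $I=\int_0^\infty k\,dl\to0$ as $E_c\to\infty$, such that for all small $t\ge0$ every trajectory is bounded by $\bar\rho$ as long as $l\le1/t$ and $\epsilon\le C_1t$.*

Assume (E), and let $\mathcal O$ be the set of $\sigma_0$ for which $\epsilon_l\le0$ for all $l$. On $\mathcal O$ the total variation of $g$ is at most $CI$. So $\mathcal O$ is closed and contains the left end of our interval, but not the right end.

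Gronwall's lemma gives, as long as both trajectories are bounded by $\bar\rho$,

$$|(g_l-\tilde g_l)-(g_0-\tilde g_0)|\le CI\,|\sigma_0-\tilde\sigma_0|. \tag{9}$$

Since $\partial\epsilon/\partial\sigma\ge c$, it follows that $\epsilon_l$ increases with $\sigma_0$. Hence $\mathcal O$ is an interval, whose right end we call $\sigma_c$. At $\sigma_c$ we have $\epsilon_\infty=0$, since otherwise (9) would put slightly larger values in $\mathcal O$.

For $\sigma_0=\sigma_c+t$, (9) and (E) sustain each other up to $l=1/t$. They keep the trajectory within $2t$ of the critical one.

The difference quotients of $g$ with respect to $\sigma_0$ change by at most $C\int_L^\infty k$ after scale $L$. At fixed $L$ they converge as $t\to0$. Also $|\epsilon_{1/t}(\sigma_c)|\le C\int_{1/t}^\infty\bar\rho=o(t)$. Letting $t\to0$ and then $L\to\infty$, we obtain a single constant $\kappa'>0$ such that

$$\epsilon_\infty(\sigma_c-t)\sim-\kappa't,\qquad \epsilon_{1/t}(\sigma_c+t)\sim\kappa't. \tag{10}$$

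In case (I), $d\epsilon/d\sigma=16$ at $\sigma=1/8$, so $\kappa'=16\kappa$.

## 4. Critical behaviour below the freezing temperature

### 4.1 Motion of the trapped front

In case (I), $\omega$ is minimal at $\gamma=1/(2\sigma J)<1/T$. We locate the front at scale $l$ by the number $R$ defined by

$$e^{-R}=\sup_x e^{\gamma x}G(x).$$

For constant couplings, $\psi=e^{\gamma x}G$ obeys $\partial_l\psi=D\psi''+(\epsilon-N/G)\psi$. The loss is negligible for $|x|<R/\gamma$ and of order one outside. Since $D\gamma^2\simeq2$, the lowest Dirichlet eigenvalue on this interval suggests

$$\dot R\simeq\frac{\pi^2}{2R^2}-\epsilon. \tag{11}$$

The next proposition makes (11) precise. Fix $\gamma_+>\sup_{\mathcal C}\gamma$ such that $T\gamma_+<1$ and $\omega(\gamma_+)<(1-T\gamma_+)/8$ on $\mathcal C$. This is possible when $\mathcal C$ is small. Call a scale *regular* if

$$G(0)\ge e^{-R-R^{1/4}},\qquad G(x)\le e^{R^{9/4}-\gamma_+x}\quad\text{for all }x.$$

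**Proposition 3** (Appendix C). *There is an $R_*$ with the following properties.*

*(a) Let $l_n$ be regular, with $R=R_n\ge R_*$, and suppose that $A_n=\epsilon_{l_n}R_n^2$ satisfies $|A_n|\le10$. Put $\tau_n=R_n^{5/2}$. Then $l_{n+1}=l_n+\tau_n$ is regular, and*

$$R_{n+1}-R_n=R_n^{1/2}\big(\tfrac{\pi^2}2-A_n\big)+O(R_n^{1/4}). \tag{12}$$

*On $[l_n,l_n+2\tau_n]$ the trajectory is bounded by $e^{-R_n/2}$, and $|\dot g|\le e^{-3R_n/2}$. On $[l_n+\tau_n/2,\,l_n+2\tau_n]$,*

$$\rho,\ \dot\sigma=e^{-2R_n+O(\sqrt{R_n})},\qquad |\dot g|\le CR_n\dot\sigma. \tag{13}$$

*(b) If $A_n\le-1$, then $\epsilon_\infty<0$, and from $l_n$ on the trajectory is bounded by $C\exp[-R_n-(l-l_n)/2R_n^2]$.*

*(c) Let $R_{\rm b}=\gamma E_c$. If $\epsilon_0R_{\rm b}^2\le-1$, then (b) holds from $l=0$ with $R_{\rm b}$ in place of $R_n$. If $|\epsilon_0|R_{\rm b}^2\le2$, the scale $l_1=2R_{\rm b}^2$ is regular, with $R_1=R_{\rm b}+O(\ln R_{\rm b})$, and the bound $Ce^{-R_{\rm b}}$ holds before it.*

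The windows in (13) overlap, so they cover all scales beyond $l_1+\tau_1/2$.

### 4.2 The critical trajectory

Equation (12) can be written

$$R_{n+1}^3-R_n^3=3\tau_n\big[\tfrac{\pi^2}2-A_n+O(R_n^{-1/4})\big]. \tag{14}$$

Suppose that $l\le1/t$ and $\epsilon\le C_1t$. As long as $|A_n|\le10$, (14) gives $R_n^3\le R_1^3+Cl_n$. Hence $A_n\le1$ for small $t$. Then (14) shows that $R_n^3$ grows at least linearly in $l_n$, unless case (b) occurs. In either event (E) holds with

$$\bar\rho=\exp[-c(E_c^3+l)^{1/3}].$$

At $\sigma_c$, case (b) never occurs. The remaining increase of $\epsilon$ after $l_n$ is at most $e^{-cR_n}$, so $A_n\to0$. Therefore $R^3\sim3\pi^2l/2$. By (13), $\ln\rho\sim-2R$, which is the first formula in (4).

### 4.3 Correlation length

Take $\sigma_0=\sigma_c+t$ and a small $\delta>0$. At $l=1/t$ we have $\epsilon=\bar\epsilon\sim16\kappa t$ and $R\asymp t^{-1/3}$, so $A$ is small.

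While $A\le\pi^2/2-\delta$, (14) shows that $R^3$ grows at rate at least $\delta$. This stage ends within a range $O(t^{-3/2}/\delta)$ of $l$. During it $\epsilon$ changes by $o(t)$, since $\dot\epsilon\le e^{-ct^{-1/3}}$.

By (12), each step changes $A$ by $O(R^{-1/2})$. The change is directed towards $\pi^2/2$ whenever $A>0$ and $|A-\pi^2/2|\ge CR^{-1/4}$. So $A$ stays below 10 as long as $R\ge R_*$. It also stays within $2\delta$ of $\pi^2/2$ until $\epsilon$ reaches a small value $\epsilon_\delta$ independent of $t$.

The front is thus *trapped* at $R\simeq\pi/\sqrt{2\epsilon}$, although $\sigma>1/8$. It can only move through screening. By (13),

$$\dot\epsilon=\exp\big[-(1+O(\delta))\,\pi\sqrt{2/\epsilon}\,\big].$$

Integrating from $\bar\epsilon$ to $\epsilon_\delta$ gives a range of $l$ equal to $\exp[(1+O(\delta))\pi\sqrt{2/\bar\epsilon}\,]$. Throughout it $\rho<\rho_*$, if $\epsilon_\delta$ is small.

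Beyond $\epsilon_\delta$, the inequality $R^2\le10/\epsilon$ keeps $\dot\epsilon$ bounded below. So $R$ falls to $2R_*$ within a range independent of $t$. There $\rho$ reaches $e^{-5R_*}$, which we may take larger than $\rho_*$.

The flow has remained in $\mathcal C$. Indeed, by (13), the variation of $g$ after $l=1/t$ is at most $C\int d\epsilon/\sqrt\epsilon\le C/R_*$. Letting $t\to0$ and then $\delta\to0$ gives

$$\ln\ln\xi\sim\pi\sqrt{2/(16\kappa t)},$$

which completes the proof of (4).

## 5. Critical behaviour above the freezing temperature

### 5.1 Loss of fugacity at the wall

In case (II) we choose units in which $T=1$. On the critical line the roots of $\omega$ are $1$ and

$$\theta=\frac2{J-2}=(T/T_g)^2\in(1,\tfrac32).$$

The mean fugacity $y=\langle z_+\rangle$ obeys exactly

$$\dot y=(\epsilon-\Lambda)y,\qquad \Lambda=\frac4y\Big\langle z'_+\frac{a+b}{1+a+b}\Big\rangle. \tag{15}$$

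The term $\Lambda$ is absent in the KPP approximation. We show that it behaves as $y^{2\theta-2}$.

**Upper bound.** For $1<s<2$ let $r_s=\langle z_+^s\rangle/y^s$. We use $(a+b)/(1+a+b)\le a^{s-1}+b^{s-1}$, Hölder's inequality and $\langle z_+^{s-1}\rangle\le y^{s-1}$. These give

$$\Lambda\le8r_s\,y^{2s-2}. \tag{16}$$

Next, $(z'+z'')^s\le z'^s+z''^s+2(z'z'')^{s/2}$ gives

$$\dot r_s\le[\omega(s)-s\epsilon+s\Lambda]\,r_s+4. \tag{17}$$

Fix $s_0\in(1,\theta(g^\circ))$, and shrink $\mathcal C$ so that $\omega(s_0)-s_0\epsilon\le-c$. The initial value of $r_{s_0}$ does not depend on $E_c$. By (16) and (17), $r_{s_0}\le C$ as long as $y$ is below a small constant. Hence

$$\Lambda\le Cy^{\alpha_0},\qquad\alpha_0=2s_0-2. \tag{18}$$

The Paley–Zygmund inequality gives ${\rm Prob}(z_+\ge y/2)\ge c$. Therefore $G(\ln y)\ge c$ and $\rho\asymp y^2$. Moreover $\dot\epsilon=J^2[\dot\sigma+(1-2\sigma J)\partial_lJ^{-1}]$, and $2\sigma J<1$ on $\mathcal C$. Thus

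$$\dot\epsilon\asymp|\dot g|\asymp\rho\asymp y^2. \tag{19}$$

Now let $g^*$ be any point of the critical line in $\mathcal C$, and let $1<s<\theta(g^*)$. Near $g^*$ and for small $y$, the bracket in (17) is negative by (18). So $r_s$ stays below the larger of a constant and its value on entering this region, and (16) applies with that $s$.

**Lower bound.** Take $\theta(g^*)<s<2$, a small $\delta>0$, and $L=\ln(1/y_l)$. Since

$$\frac a{1+a}\ge\frac{z'_+}{z'_++e^L}\;\frac{z''_-}{z''_-+e^{-L}},$$

we have

$$\Lambda\ge\frac4y\,e^LH(L)\,G(-L)\ge c\,y^{-2}H(L). \tag{20}$$

Let $X$ move with velocity $2Ds-J\ge c$ and arrive at $(1-\delta)L$ at scale $l$. It left $-(1-\delta)L$ at a scale $l'\ge l-CL$. Suppose that on $[l',l]$ the trajectory is close enough to $g^*$ and $y$ is small. Then $|\ln y+L|\le\delta L/2$ on this interval, by (15).

Since $G\le ye^{-x}$, the loss rate in (7) is $O(e^{-\delta L/2})$ for $|x-X|\le h$, with $h$ fixed. Also $\omega(s)$ is bounded below by a positive constant. For $h$ large, the function

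$$e^{-sx}\cos\frac{\pi(x-X)}{2h}$$

is therefore a subsolution of (7) on this moving window.

At scale $l'$ we have $H(\ln y)\ge G(\ln y)^2\ge c$. Since $|\partial_x\ln H|\le2$, this gives $H\ge ce^{-3\delta L}$ on the window. The comparison principle, followed by the same derivative bound at scale $l$, yields $H(L)\ge ce^{-(2s+5\delta)L}$. By (20),

$$\Lambda\ge c\,y^{2s-2+5\delta}. \tag{21}$$

The quantity $\ln(1/y)$ varies with the small slope $\epsilon-\Lambda$. So (21) holds from a delay $C\ln(1/y)$ after entry into the region, with $y$ evaluated at entry.

### 5.2 Critical trajectory and correlation length

First take $g^*=g^\circ$. Since $\theta<3/2$, (21) gives $\Lambda\ge y^{\alpha_1}$ for some $\alpha_1<1$, after shrinking $\mathcal C$. Under the conditions of (E) we have $\int\max(\epsilon,0)\,dl\le C_1$. Then (15) yields

$$y_l\le C(y_0^{-\alpha_1}+l)^{-1/\alpha_1}.$$

As $2/\alpha_1>2$, property (E) holds.

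Now let $g^*$ be the limit of the critical trajectory. Put $\alpha=2\theta(g^*)-2<1$ and $\alpha_\pm=\alpha\pm\delta$. For small $t$, Section 5.1 gives

$$y^{\alpha_+}\le\Lambda\le Cy^{\alpha_-} \tag{22}$$

from a fixed scale on, as long as $y$ is small and $\epsilon\le\epsilon_\delta$. Here (19) keeps $g$ near $g^*$, and constants may depend on $\delta$ and $E_c$.

At $\sigma_c$ we have $\dot y\le-y^{1+\alpha_+}$. Hence

$$|\epsilon_l|\le C\int_l^\infty y^2\,dl'\le Cy_l^{2-\alpha_+}\le Cy_l^{\alpha_-}.$$

Thus $y^{1+\alpha_+}\le-\dot y\le Cy^{1+\alpha_-}$. It follows that $\rho_l=l^{-2/\alpha+o(1)}$.

For $t>0$, consider the scale $l=1/t$, where $\epsilon\asymp t$ by (10). The integral $\int_0^{1/t}|\epsilon|\,dl$ is bounded, by (9) and $I<\infty$. So (15), (18) and (22) give $ct^{1/\alpha_0}\le y\le Ct^{1/\alpha_+}$ at that scale. We then use two barriers.

- The inequality $y\le C\epsilon^{1/\alpha_+}$ persists, because $\dot y<0$ when $y^{\alpha_+}>\epsilon$ and $\epsilon$ increases.
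- Below the curve $y=c\,\epsilon^{1/\alpha_-}$ we have $\partial_l\ln y\ge\epsilon/2$. The logarithm of this curve grows at rate at most $Cy^2/\epsilon\le\epsilon/4$, since $\alpha_-<1$. So $y$ rises above the curve within a range $O(t^{-1}\ln(1/t))$ and stays above it.

Therefore $\dot\epsilon\le C\epsilon^{2/\alpha_+}$ from $l=1/t$ on, and $\dot\epsilon\ge c\,\epsilon^{2/\alpha_-}$ after this delay. The range of $l$ needed to reach $\epsilon_\delta$ lies between $ct^{1-2/\alpha_+}$ and $Ct^{1-2/\alpha_-}$. The delay is negligible because $2/\alpha-1>1$.

The second barrier also works throughout $\mathcal C$ with $\alpha_0$ in place of $\alpha_-$, and with constants independent of $E_c$. So $\rho$ reaches a small $\rho_*$ within a further bounded range, before $g$ leaves $\mathcal C$. Finally,

$$\nu=\frac2\alpha-1=\frac{2-\theta}{\theta-1}=\frac{2J_R-6T}{4T-J_R},$$

which proves (5).

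### 5.3 Higher temperatures

For $T/J>3/10$ we have $\theta>3/2$, and (18) holds with $\alpha_0>1$. Consider a trajectory with small $y$ along which $\epsilon\uparrow0$. By (15) and (19), $-d(y^2)/d\epsilon\asymp|\epsilon|+\Lambda$. Integration gives

$$c\epsilon^2\le y^2\le C\epsilon^2+C|\epsilon|\,y^{\alpha_0}.$$

So $y\asymp|\epsilon|$ and $\rho_l\asymp l^{-2}$, which is the KT law. The new segment therefore ends at $T/J_R=3/10$, where $\sigma_R=3/25$.

## 6. Comparison with previous approaches

In [1] the denominator of (2) is estimated from events with $z'_+\sim z''_-\sim1$. It also matters when $z''_-$ is typical and $z'_+\gtrsim1/z''_-$. These events are rare, but they make up the whole far tail of the distribution, which is what drives a KPP front. The $\frac32\ln l$ delay of Bramson used in [1] requires a leading edge of width $\sqrt l$. The wall would cut it off at a distance of order $\ln l$.

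The treatments [3,4] follow finitely many couplings and do not contain this tail. The simulations [5] support KT behaviour of the magnetic correlations, at correlation lengths of a few tens of lattice spacings. They thus probe $l\lesssim4$, and do not test (4) or (5).

Several ingredients come from earlier work. The $\pi^2/R^2$ slowing of a cut-off front is due to Brunet and Derrida [7]. The exponent $1/3$ for critical branching diffusions with absorption goes back to Kesten [8]. Algebraic delays in KPP equations with nonlocal competition were proved in [9], for convolution kernels and by related confinement arguments. The moment threshold $\theta=(T/T_g)^2$ is that of Derrida and Spohn [10]. A singularity $e^{-c/\sqrt\epsilon}$ also occurs in the depinning model of Derrida and Retaux [11]. What is added here is the reflected term in (6), its coupling to screening, and the resulting laws (4) and (5).

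## 7. Conclusion

In the RG of [1], dipoles formed at small scales remove the sites on which larger dipoles would have formed. The KT law then stops before the freezing temperature is reached. As $T/J_R$ decreases from $3/10$ to $1/4$, the exponent $\nu$ grows from 1 to infinity. Below $T_g$ the correlation length is doubly exponential, with an amplitude fixed by the slope of $\sigma_R$ on the ordered side.

We have not treated the two end points $T/J_R=1/4$ and $3/10$. We expect the wall to be independent of the cutoff procedure, since it only expresses that a favourable site is already occupied. A proof for the lattice model remains open.

## Appendix A. Properties of the fusion rule

**Invariant domain.** Let $q=z_+z_-$. Initially $q<1$, and (1) decreases $q$. If $q',q''\le1$, then $q'+q''\le1+q'q''=1+ab$. Hence

$$\hat q=\frac{q'+q''+a+b}{(1+a+b)^2}\le1.$$

So $q\le1$ at all scales.

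**Monotonicity.** The derivative $\partial\hat z_+/\partial z'_+$ has the sign of $1+b-q''\ge0$. Also $\hat z_+$ decreases with $z'_-$ and $z''_-$. By symmetry, fusion is increasing in the variables $(u_+,-u_-)$, and it commutes with a common shift of them. Both properties pass to the limit $T=0$.

**Proof of Proposition 1 for $T>0$.** Put $\zeta=z_+e^{-x/T}$ and $\eta=z_-e^{x/T}$. Then $\varphi=\zeta/(1+\zeta)$, and $\check\varphi=\eta/(1+\eta)$ has mean $\check G$. With $\Pi=1+\zeta'+\zeta''$,

$$\hat\varphi=\frac{\zeta'+\zeta''}{\Pi+a+b},\qquad a=\zeta'\eta'',\quad b=\zeta''\eta'.$$

The equation for $G$ holds with $N=4G-2\langle\hat\varphi\rangle$.

First, $1-\hat\varphi\ge1/\Pi\ge(1-\varphi')(1-\varphi'')$. This gives $N\ge2G^2$.

Second,

$$\frac{\zeta'}{\Pi+a+b}\le\frac{\varphi'}{1+\varphi'\eta''}\le\varphi'-\varphi'^2\check\varphi''.$$

Adding the symmetric term gives $N\ge4H\check G$.

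For the opposite bound, let $\Sigma=\zeta'/(1+\eta'')+\zeta''/(1+\eta')$. Since $q',q''\le1$, both $\Sigma(1+\eta')$ and $\Sigma(1+\eta'')$ are at most $\Pi$. Thus

$$\Sigma(a+b)\le\Pi\Big(\frac a{1+\eta''}+\frac b{1+\eta'}\Big)=\Pi(\zeta'+\zeta''-\Sigma).$$

Rearranging,

$$\hat\varphi\ge\Sigma/\Pi\ge\varphi'w''+\varphi''w',\qquad w=(1-\varphi)(1-\check\varphi).$$

Averaging, with $w\ge1-\varphi-\check\varphi$, gives the upper bound on $N$. Squaring first, with $w^2\ge1-2\varphi-2\check\varphi$, gives (7).

**The case $T=0$.** Since $u_++u_-\le0$, the fusion rule reads

$$\hat u_+=\max\{\min(u'_+,-u''_-),\ \min(u''_+,-u'_-)\}.$$

Each minimum exceeds $x$ with probability $G(1-\check G)$. Both do so with probability $G^2$, because $u_+>x$ implies $u_-<-x$. This gives (8), and with it (6) and (7).

**Regularity.** Equation (6) is a linear parabolic equation for $G$ with bounded potential $2-N/G$. The Harnack inequality [12] gives

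$$G_{l+1}(x')\ge c\,G_l(x)\qquad(|x-x'|\le1,\ l\ge1). \tag{A1}$$

For $s$ in a bounded subset of $[0,\infty)$ we also have

$$\sup_xe^{sx}(|G'|+|G''|)\le C\sup_xe^{sx}G. \tag{A2}$$

For $T>0$ this is immediate from the form of $\varphi$. For $T=0$ it follows from interior estimates for (8), from (A1), and from the smoothness of the Gaussian initial data.

## Appendix B. Dependence on the bare disorder

Given the path $g$, the law $P_l$ is that of the root of a binary tree of height $l$ which branches at rate 2. The leaves carry independent samples of $P_0$. Equation (1) acts on the edges and (2) at the nodes. The mean number of leaves is $e^{2l}$.

Use the same trees, leaf values and Brownian motions for the two trajectories, and let $d=\sup_{l'\le l}|g-\tilde g|$. By monotonicity and shift invariance, the root values of two independent trees change by at most

$$Z=\int_0^l|J-\tilde J|\,dl'+\max_{\rm leaves}\Big|\int_0^l(\sqrt{2D}-\sqrt{2\tilde D})\,dB\Big|.$$

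The stochastic integral runs from the leaf to the root. A union bound gives, for $h\ge4l$,

$${\rm Prob}(Z>Cdh)\le4e^{2l-h^2/2l}\le4e^{-h}.$$

Split the expectation at $h=4l+|\ln\bar\rho|$. For any bounded $f\ge0$ with $\langle f\rangle\le C\bar\rho$, we get

$$\langle Zf\rangle\le Cd\,k(l). \tag{B1}$$

For $T>0$, the gradients in $u$ of both integrands in (3) are bounded by $Cf_0$, where $f_0=(a+b)/(1+a+b)$. Since $a+b$ is convex in $u$, the integrands change by at most $CZ(f_0+\tilde f_0)$. Now (B1) applies.

For $T=0$, symmetry of the convolution gives

$$\rho-\tilde\rho=2\langle Q(-u_+)-Q(-\tilde u_+)\rangle,\qquad Q=G+\tilde G.$$

The same identity, with $Q=p+\tilde p$, holds for the right side of the equation for $J^{-1}$. In both cases $|Q'|\le C$ everywhere and $|Q'|\le2\bar\rho$ on $x\ge0$. So (B1) applies with $f=\bar\rho+\mathbf 1\{\max(u_+,\tilde u_+)>0\}$.

Finally, fix $l$. For $T>0$ the root is a smooth function of the edge increments, with second derivatives bounded by a power of the size of the tree. That size has all moments. The right side of (3) is therefore a $C^1$ functional of the path $g$. This gives local existence, uniqueness and differentiability in $\sigma_0$. For $T=0$ these are standard properties of the semilinear equation (8) coupled to the two screening equations. This proves Lemma 2.

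## Appendix C. Proof of Proposition 3

Fix $\gamma$, $\epsilon$ and $R$ at their values at $l_n$, and write $\tau=\tau_n$. Set

$$\psi_l=e^{\gamma x}G_l,\quad S_l=\sup_x\psi_l,\quad \lambda=\frac{\pi^2}{2R^2}-\epsilon,\quad \Delta=R^{2/3},\quad X=\frac{R-\Delta}\gamma.$$

We work on $[l_n,l_n+2\tau]$, where

$$\partial_l\psi=D\psi''+(J-2D\gamma)\psi'+[\omega(\gamma)-N/G]\psi.$$

### C.1 The couplings are almost constant

We have ${\rm Prob}(u_+>x)\le2G(x)\le2Se^{-\gamma x}$ and $\rho\le2\langle G(-u_+)\rangle$. Using (A2) when $T=0$,

$$\rho+|\dot g|\le C\langle\min(1,Se^{\gamma u_+})\rangle\le C\int_0^1\min(1,2S^2/s)\,ds\le CS^2\ln(1/S). \tag{C1}$$

As long as $|g_l-g_{l_n}|\le e^{-R}$, the maximum principle gives

$$S_l\le e^{C(l-l')/R^2}S_{l'}\qquad(l\ge l'). \tag{C2}$$

In particular $S_l\le e^{-R+C\sqrt R}$. By (C1) the condition on $g$ then holds throughout. Together with (A2), this proves the bounds on $[l_n,l_n+2\tau]$ stated in (a).

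The drift $J-2D\gamma$ is $O(e^{-R})$. We remove it by a shift of $x$ of size $o(1)$.

### C.2 Between the walls

On $|x|\le X$, (6) gives $N/G\le8Se^{\gamma X}\le e^{-\Delta/2}$. Define

$$\mu_l=R^{-1}\int_{-X}^X\psi_l(x)\cos\frac{\pi x}{2X}\,dx.$$

We integrate by parts. The boundary terms are positive and $D\gamma^2=2+O(R^{-2})$, so

$$\dot\mu\ge-(\lambda+C\Delta R^{-3})\mu. \tag{C3}$$

After a time $R^2$, the Dirichlet heat kernel of the interval is comparable to $R^{-1}\cos\frac{\pi x}{2X}\cos\frac{\pi x'}{2X}$. Hence, for $|x|\le X$,

$$c\,\mu_l\cos\frac{\pi x}{2X}\le\psi_{l+R^2}(x)\le C\mu_l+C\max_{[l,\,l+R^2]}\psi(\pm X). \tag{C4}$$

Regularity of $l_n$ and (A1) bound $\mu_{l_n+1}$ from below. Since $\Delta\tau R^{-3}=R^{1/6}$, (C3) gives

$$\mu_l\ge\exp[-R-\lambda(l-l_n)-CR^{1/4}]\qquad(l\ge l_n+1). \tag{C5}$$

### C.3 Formation of the walls

By (C4) and (C5), $G_l(1-X)\ge e^{-2\Delta}$ for $l\ge l_n+R^2+1$.

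On $x\le0$ we have $\check G\le G$, so $\partial_lG\ge DG''+JG'+2G-8G^2$. Choose a constant $h$ with $D\pi^2/4h^2\le1/2$. The function

$$m_l\cos\frac{\pi(x-x_l)}{2h},\qquad\dot x_l=-J,\quad\dot m_l=m_l,$$

is a subsolution on $|x-x_l|\le h$ as long as $m_l\le1/16$. By (A1) it can be started near $-X$ with $m=ce^{-2\Delta}$. It reaches $1/16$ within a time $3\Delta$.

Since $G$ is decreasing, we conclude that for all $l\ge l_n+2R^2$,

$$G_l(x)\ge\tfrac1{16}\quad\text{for }x\le-Y,\qquad Y=X+C\Delta.$$

By (6), at these scales,

$$N\ge\tfrac18G\quad(x\le-Y),\qquad N\ge\tfrac14(G+TG')\quad(x\ge Y). \tag{C6}$$

As $T\gamma<1$, the function $\psi$ is a subsolution of a linear equation with killing rate at least $c$ on $|x|\ge Y$. This equation has a bounded additional drift on $x\ge Y$.

### C.4 Upper bounds

For $\Delta\le W\le Y$, define

$$\chi_W(x)=\cos\frac{\pi(|x|-Y+W)}{2(W+\Delta)}\qquad(Y-W\le|x|\le Y).$$

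Continue it smoothly to a constant on $|x|\ge Y+\Delta/2$. This can be done so that, on $|x|\ge Y$,

$$\chi_W\asymp\Delta/W,\qquad|\chi_W'|\le C\chi_W/\Delta,\qquad|\chi_W''|\le C\chi_W/\Delta^2.$$

There the killing dominates both derivative terms. Hence $e^{-\lambda_Wl}\chi_W$ is a supersolution on $|x|\ge Y-W$, where

$$\lambda_W=\frac{D\pi^2}{4(W+\Delta)^2}-\epsilon-R^{-3}$$

and $D$ is taken at $l_n$.

Take first $W=Y$, for which $\lambda_W=\lambda+O(\Delta R^{-3})$. Start the comparison at $l_n+2R^2$ and use (C2) before that. With (C5) and $\mu\le CS$, we obtain for $l\ge l_n+1$

$$\ln S_l=-R-\lambda(l-l_n)+O(R^{1/4}),\qquad S_l/\mu_l\le e^{CR^{1/4}}. \tag{C7}$$

Take next $W=R^{5/6}$, for which $\lambda_W\asymp R^{-5/3}$. Let $l'\ge l_n+2R^2$. On $|x|\ge Y-W$, for $l'\le l\le l'+2R^2$, comparison gives

$$\psi_l\le CS_{l'}\chi_W\big[1+(W/\Delta)e^{-\lambda_W(l-l')}\big].$$

So $\psi_l\le CR^{-1/6}S_{l'}$ for $|x|\ge X$ and $l'+R^2\le l\le l'+2R^2$.

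Combining this with (C3) and (C4), the ratio $\Gamma=S/\mu$ satisfies

$$\Gamma_{l'+2R^2}\le C+CR^{-1/6}\,\Gamma_{l'}.$$

Starting from (C7), $R^{1/4}$ iterations bring $\Gamma$ down to a constant. They take a range much smaller than $\tau$. By (C4) and (C2) it follows that

$$\psi_l(x)\ge cS_l\qquad(|x|\le X/2,\ \ l\ge l_n+\tau/2). \tag{C8}$$

### C.5 Screening and the next block

At $T=0$, $\dot\sigma\ge2c_0G(0)^2\ge cS^2$.

For $T>0$, the event $z'_+,z''_-\ge2$ implies $a\ge4$ and $b\le1/4$, since $ab\le1$. So $\dot\sigma\ge c\,{\rm Prob}(z_+\ge2)^2$. Moreover

$$G(x)\le{\rm Prob}(z_+\ge2)+3G(0)e^{-x/T}.$$

Take $x$ a large constant, and use (C8) and $\gamma<1/T$. This again gives $\dot\sigma\ge cS^2$. Together with (C1), (C7) and $\dot\sigma\le c_0\rho$, it proves (13).

It remains to control the tail. By regularity and the maximum principle, $G\le e^{2R^{9/4}-\gamma_+x}$ at $l'=l_n+2R^2$. By (C6) and the choice of $\gamma_+$, the function

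$$e^{-\gamma_+x}\big(e^{\gamma_+Y}+e^{2R^{9/4}-c(l-l')}\big)$$

is a supersolution on $x\ge Y$ from then on. At $l_{n+1}$ this gives $G\le2e^{\gamma_+(Y-x)}$ for all $x$.

Consequently $S_{l_{n+1}}$ is attained in $|x|\le CR$. Updating $\gamma$, which moves by $O(e^{-R})$, changes it by a factor $1+o(1)$. Now (C7) gives (12), while (C8) and the tail bound show that $l_{n+1}$ is regular. This proves (a).

### C.6 Parts (b) and (c)

If $\epsilon\le-R^{-2}$, then $\omega(\gamma)\le-1/(2R^2)$ as long as $|g_l-g_{l_n}|\le e^{-R}$. So $S_l$ decays at least at this rate. By (C1) the total variation of $g$ is $O(R^3e^{-2R})$, and the condition on $g$ holds for ever. This proves (b).

Initially $S_0\le Ce^{-R_{\rm b}}$, $G_0(x)\le Ce^{-\gamma_+x}$ and $G_0(-E_c)=1/2$. The first claim of (c) follows in the same way as (b).

If $|\epsilon_0|R_{\rm b}^2\le2$, then $S_l\le Ce^{-R_{\rm b}}$ up to $l_1=2R_{\rm b}^2$. Repeat Section C.2 with $\Delta=3\ln R_{\rm b}$, for which $N/G\le CR_{\rm b}^{-3}$ between the walls. Applying (A1) $O(\ln R_{\rm b})$ times carries the lower bound on $G$ from $-E_c$ into this interval. Then (C3) and (C4) give $G_{l_1}(0)\ge R_{\rm b}^{-C}e^{-R_{\rm b}}$.

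Finally, the maximum principle gives $G_{l_1}\le e^{CR_{\rm b}^2-\gamma_+x}$, which also allows $\gamma$ to be updated as above. So $l_1$ is regular, with $R_1=R_{\rm b}+O(\ln R_{\rm b})$. This proves (c).

## References

[1] D. Carpentier and P. Le Doussal, *Topological transitions and freezing in XY models and Coulomb gases with quenched disorder: renormalization via traveling waves*, cond-mat/9908335; see also Phys. Rev. Lett. 81 (1998) 2558.

[2] M. Rubinstein, B. Shraiman and D. R. Nelson, Phys. Rev. B 27 (1983) 1800.

[3] T. Nattermann, S. Scheidl, S. E. Korshunov and M. S. Li, J. Phys. I France 5 (1995) 565; M.-C. Cha and H. A. Fertig, Phys. Rev. Lett. 74 (1995) 4867.

[4] L.-H. Tang, Phys. Rev. B 54 (1996) 3350; S. Scheidl, Phys. Rev. B 55 (1997) 457.

[5] V. Alba, A. Pelissetto and E. Vicari, arXiv:1001.3737.

[6] S. Sankar, V. M. Vinokur and V. Tripathi, arXiv:1706.00555.

[7] É. Brunet and B. Derrida, Phys. Rev. E 56 (1997) 2597.

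[8] H. Kesten, Stoch. Proc. Appl. 7 (1978) 9.

[9] S. Penington, arXiv:1708.07965; E. Bouin, C. Henderson and L. Ryzhik, arXiv:1710.03628.

[10] B. Derrida and H. Spohn, J. Stat. Phys. 51 (1988) 817.

[11] B. Derrida and M. Retaux, J. Stat. Phys. 156 (2014) 268.

[12] G. M. Lieberman, *Second Order Parabolic Differential Equations*, World Scientific (1996).
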